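\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\GLU}{\mathcal{GLU}}
\newcommand{\oL}{\overline{L}}
\newcommand{\ts}{\theta^{\ast}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title{Distributed Gossip Linear Estimation: Exact Conditions for Efficiency and Consistency, and Sharp Convergence Rates}
\author{Claude}
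\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the consensus+innovations estimator of Kar and Moura, in which networked sensors estimate a vector parameter from partial linear observations. We give a necessary and sufficient condition on the network for every sensor to attain the asymptotic covariance of the best linear centralized estimator. The network may be directed and nonstationary, the signal may fade, and the noise needs only a finite variance. For gossip with innovation weight $1/i$ and consensus weight $i^{-\tau_2}$, the condition is $\tau_2<1$, whereas earlier results required $\tau_2<1/2-1/p$ and $p>2$ moments. If the sensors communicate only at times $i_1<i_2<\cdots$, the condition is $i_{m+1}/i_m\to1$. Thus a number of rounds growing arbitrarily slightly faster than $\log i$ suffices, and $O(\log i)$ rounds do not. For power law weights we also find the sharp almost sure rate and the limit law of the gap between the distributed and centralized estimates. Finally, we determine exactly which weights, fading rates and noise laws give strong consistency.
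\end{abstract}
\textbf{Keywords:} Distributed estimation, gossip, consensus+innovations, asymptotic efficiency, random networks, stochastic approximation

\section{Introduction}

\subsection{Motivation}
A network of $N$ sensors observes a static parameter $\ts\in\mathbb{R}^M$. Each sensor sees a noisy linear function of $\ts$, which in general does not identify it. At time $i$ a sensor moves its estimate towards those of its current neighbors, with a \emph{consensus} weight $\beta(i)$, and corrects it by its newest observation, with an \emph{innovation} weight $\alpha(i)$. This is the algorithm $\GLU$ of Kar and Moura~\cite{KM}. They showed that it can match, at every sensor, the asymptotic covariance of a fusion center that sees all the data. Their theorem takes $\alpha(i)\asymp 1/i$ and $\beta(i)\asymp i^{-\tau_2}$, noise with $p>2$ moments, and
\begin{equation}\label{old}
\tau_2<\frac12-\frac1p .
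\end{equation}
We ask how much cooperation is really needed. In the following summary, $\alpha(i)\asymp i^{-\tau_1}$ and the noise amplitude grows as $i^{\gamma_0}$ whenever these exponents are mentioned.
\begin{itemize}
\item \textbf{Efficiency}: The distributed and centralized estimators are asymptotically equivalent if and only if the network averages its inputs in a time that is negligible on the clock $\sum\alpha(i)$ (Theorem~\ref{thm:eff}). This replaces \eqref{old} by $\tau_2<1$, with two moments. It also identifies the sparsest efficient communication schedules.
\item \textbf{Distance to the centralized estimator}: The almost sure decay exponent of the gap between the two estimators is $\tau_1-\gamma_0-\max(\tau_2/2,1/p)$, compared with $\tau_1-\gamma_0-\tau_2-1/p$ in~\cite{KM}. The rescaled gap has a Gaussian limit that depends on the network topology (Theorem~\ref{thm:rate}).
\item \textbf{Consistency}: $\GLU$ is strongly consistent exactly when $2\gamma_0<\tau_1\le1$, $\tau_2\le 1$, and the noise has a moment of order $1/(\tau_1-\gamma_0)$ (Theorem~\ref{thm:cons}). Neither time scale separation, nor square summable weights, nor finite variance is required.
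\end{itemize}
The analysis in~\cite{KM} bounds the disagreement between sensors by adding the norms of the noise terms, which discards their cancellation. We instead compare the transition matrices of the two estimators, which do not involve the noise, and insert the noise afterwards. The comparison can be read in both directions, and this yields necessity as well.

\textbf{Brief review of the literature.} The single time scale algorithm, whose asymptotic covariance depends on the network, was analyzed in~\cite{KMR}. Efficiency on a fixed network was also studied in~\cite{RT}. The result of~\cite{KM} was extended to learned gains in~\cite{KMP}, again under \eqref{old}, and to exponential families in~\cite{KM14}. A different efficient estimator, for Gaussian noise and i.i.d.\ weight matrices, appears in~\cite{FADE}.

The closest later works let communication become rare, and they meet the same exponent $1/2$. Bianchi, Fort and Hachem~\cite{BFH} prove a central limit theorem for distributed stochastic approximation, and their convergence theorem allows a spectral gap $i^{-\tau_2}$ with $\tau_2<\tau_1-1/2$. The estimator of Sahu, Jakoveti\'c and Kar~\cite{SJK} uses about $i^{\delta}$ transmissions up to time $i$, with $\delta>1/2$. The central limit theorem for local stochastic gradient descent in~\cite{LLCZ} needs more than $\sqrt i$ rounds. The papers~\cite{KM14,BFH,LLCZ} cover nonlinear problems, which we do not.

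Far fewer rounds are known to give the right \emph{order} of error at a horizon fixed in advance~\cite{SOP,QEU}. Our concern is the exact constant, at all sensors and all large times. Efficient estimation from rare messages to a fusion center is studied in~\cite{Fel}, and nonlinear updates for heavy tailed noise in~\cite{BJKV}. Covariances that solve a Laplacian Lyapunov equation, as in Theorem~\ref{thm:rate}, appear in~\cite{RW} for consensus over noisy links.

Section~\ref{sec:form} describes the model and the estimators, and Section~\ref{sec:inter} collects auxiliary facts. The main results are stated in Section~\ref{sec:main}. Section~\ref{sec:conv} studies the transition matrices, Section~\ref{sec:proofs} completes the proofs, and Section~\ref{sec:concl} concludes.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $|X|_2=(\E\|X\|^2)^{1/2}$. For independent $X,Y$ we have $|XY|_2\le|X|_2|Y|_2$. Convergence in law is denoted by $\Rightarrow$. The positive constants $c,C$ may change from line to line and do not depend on time indices. In pathwise statements they may depend on the realization of the network.

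\textbf{Spectral graph theory.} The Laplacian $L$ of a simple undirected graph on $N$ nodes satisfies $L\one=0$ and $0\preceq L\preceq NI$, where $\one$ is the vector of ones. Its second smallest eigenvalue $\lambda_2(L)$ is positive exactly when the graph is connected. Put $P=\one\one^T/N$ and $Q=I-P$.

\textbf{Kronecker product.} An $N\times N$ matrix $B$ acts on $\mathbb{R}^{NM}$ as $B\otimes I_M$. We use the same letter for both.

\section{Problem Formulation}\label{sec:form}
Let $N\ge2$. At time $i=0,1,\dots$, sensor $n$ observes
\begin{equation}
z_n(i)=H_n\ts+\gamma(i)\zeta_n(i)\in\mathbb{R}^{M_n},
\end{equation}
where the deterministic numbers $\gamma(i)>0$ describe fading. Stacking over $n$ gives $z(i)$, $H$ and $\zeta(i)$. Communication at time $i$ is described by an $N\times N$ random matrix $W(i)$. The $\sigma$-field $\cW$ generated by all the $W(i)$ is always assumed independent of the noise.
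\begin{itemize}
\item \textbf{(A.1) Observation noise}: The $\zeta(i)$ are i.i.d., with mean zero and finite positive definite covariance $S_\zeta$.
\item \textbf{(A.2) Observability}: $G=\sum_nH_n^TH_n$ is invertible.
\item \textbf{(A.3) Network}: The $W(i)$ are independent and uniformly bounded, and $W(i)\one=\one$. From some deterministic time on, their entries are nonnegative.
\end{itemize}
The $W(i)$ need not be symmetric, doubly stochastic or identically distributed. Every deterministic sequence of stochastic matrices satisfies (A.3), so dependent networks can be treated by conditioning on $\cW$.

\subsection{Algorithm $\GLU$}
Given gains $K_n\in\mathbb{R}^{M\times M_n}$ and deterministic initial states, the sensors compute
\begin{equation}\label{alg}
x_n(i+1)=\sum_{l=1}^NW_{nl}(i)x_l(i)+\alpha(i)K_n\bigl(z_n(i)-H_nx_n(i)\bigr).
\end{equation}
Let $x(i)$ be the stacked estimate, and define
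\[
\cK=\diag(K_n),\quad \cH=\diag(H_n),\quad \cA=\cK\cH,\quad \xi(i)=\cK\zeta(i),\quad A=\frac1N\sum_nK_nH_n .
\]
We write $\xi$ for a generic copy of $\xi(i)$, and $\lambda_*$ for the least real part of an eigenvalue of $A$. Put $v(0)=1$ and $v(i+1)=\alpha(i)\gamma(i)^2$. This will be the order of the centralized mean square error.
\begin{itemize}
\item \textbf{(A.4) Innovation weights}: $\alpha(i)>0$, $\alpha(i)\to0$ and $\sum\alpha(i)=\infty$. Moreover $v(i+1)/v(i)=1-\kappa\alpha(i)+o(\alpha(i))$ with $0\le\kappa<2\lambda_*$.
\end{itemize}
The next two assumptions specialize \eqref{alg} to the algorithm of~\cite{KM}. They are used only where stated.
\begin{itemize}
\item \textbf{(A.5) Gossip}: $W(i)=I-\beta(i)L(i)$, where the $L(i)$ are i.i.d.\ Laplacians of undirected graphs with mean $\oL$ and $\lambda_2(\oL)>0$. The $\beta(i)\ge0$ are deterministic and $\limsup\beta(i)<1/N$.
\item \textbf{(A.6) Power laws}: $K_n=KH_n^T$ with $K$ symmetric positive definite, and
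\[
\alpha(i)=a(i+1)^{-\tau_1},\qquad\beta(i)=b(i+1)^{-\tau_2},\qquad\gamma(i)=(i+1)^{\gamma_0},
\]
where $a,b,\tau_1>0$ and $\tau_2,\gamma_0\ge0$.
\end{itemize}
Unlike~\cite{KM}, we do not require $K$ and $G$ to commute. Under (A.2) and (A.6), $\lambda_*=\lambda_{\min}(KG)/N>0$. Then (A.4) holds if $\tau_1<1$, and also if $\tau_1=1$ and $0\le1/2-\gamma_0<a\lambda_*$.

For $j\le i$ define the elapsed innovation time, the associated windows, and the network products:
\[
t(i,j)=\sum_{k=j}^{i-1}\alpha(k),\qquad \cI_T(i)=\{0\le j<i:\ t(i,j)\le T\},
\]
\[
\Psi(i,j)=W(i-1)\cdots W(j),\qquad D(i,j)=\Psi(i,j)-P .
\]
Empty products equal $I$.
\begin{definition}[Fast mixing]
The network is \emph{fast mixing} if
\begin{equation}\label{mix}
\lim_{i\to\infty}\ \sum_{j\in\cI_1(i)}\alpha(j)\,\E\|D(i,j+1)\|=0 .
\end{equation}
\end{definition}

\subsection{Centralized linear estimators}
The centralized counterpart of \eqref{alg}, started from any deterministic $u(0)$, is
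\begin{equation}\label{cent}
u(i+1)=u(i)+\frac{\alpha(i)}N\sum_nK_n\bigl(z_n(i)-H_nu(i)\bigr).
\end{equation}
Put $J=H^TS_\zeta^{-1}H$ and $\Gamma(i)=\sum_{j<i}\gamma(j)^{-2}$. For Gaussian noise, $\Gamma(i)J$ is the Fisher information of all observations made before time $i$.
\begin{definition}[Fisher design]
Suppose $\inf_i\gamma(i)>0$ and $\Gamma(i)\to\infty$. The \emph{Fisher design} is
\[
[K_1\ \cdots\ K_N]=NJ^{-1}H^TS_\zeta^{-1},\qquad\alpha(i)=\frac{\gamma(i)^{-2}}{\Gamma(i+1)} .
\]
\end{definition}
For $S_\zeta=I$ and $\gamma\equiv1$ this amounts to $K=G^{-1}$, $a=N$ and $\tau_1=1$.

\section{Some Intermediate Results}\label{sec:inter}
The facts in this section are of a classical kind; see~\cite{Fabian} for Lemma~\ref{lem:clt} and~\cite[Ch.~4]{Stout} for results like Lemma~\ref{lem:slln}. We prove them in the form we need. In the first two lemmas, $q(i)>0$, $q(i)\to0$, $\sum q(i)=\infty$ and $s(i,j)=\sum_{k=j}^{i-1}q(k)$. The sequence $w(i)>0$ satisfies $w(i+1)/w(i)=1-\kappa q(i)+o(q(i))$ for some real $\kappa$.

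\begin{lemma}\label{lem:sum}
If $\nu>\kappa$, then $e^{-\nu s(i,0)}=o(w(i))$ and
\[
\sum_{j<i}q(j)e^{-\nu s(i,j+1)}w(j+1)=O(w(i)).
\]
The sum is $o(w(i))$ if its terms are multiplied by numbers $\epsilon(j)\to0$.
\end{lemma}
\begin{IEEEproof}
For $\kappa<\kappa'<\nu$ and $j\le i$ we have $w(j)\le Ce^{\kappa's(i,j)}w(i)$. Comparison with an integral shows that $\sum_{j<i}q(j)e^{-(\nu-\kappa')s(i,j+1)}$ is bounded. Each fixed term of this sum tends to zero.
\end{IEEEproof}
For $w(i)\sim i^{-h}$ an exact power of $i$ or $i+1$ and $q(i)=a(i+1)^{-\tau}$, we have $\kappa=0$ if $\tau<1$ and $\kappa=h/a$ if $\tau=1$.

\begin{lemma}\label{lem:clt}
Let all eigenvalues of $B$ have real part greater than $\lambda$. Then $\|\prod_{k=j}^{i-1}(I-q(k)B)\|\le Ce^{-\lambda s(i,j)}$. Suppose also that $\lambda\ge\kappa/2$, that $y(0)$ is deterministic, and that
\[
y(i+1)=(I-q(i)B)y(i)+\sqrt{q(i)w(i+1)}\,\eta(i),
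\]
where the $\eta(i)$ are i.i.d.\ with mean zero and covariance $S$. Put $B'=B-\frac\kappa2I$. Then $y(i)/\sqrt{w(i)}\Rightarrow\cN(0,\Sigma)$, with convergence of second moments, where $\Sigma=\int_0^\infty e^{-sB'}Se^{-sB'^T}ds$.
\end{lemma}
\begin{IEEEproof}
By Lyapunov's theorem there is an inner product with $\langle y,By\rangle\ge(\lambda+c)\langle y,y\rangle$. This gives the first claim. The normalized vector $\hat y=y/\sqrt w$ obeys $\hat y(i+1)=U(i)\hat y(i)+\sqrt{q(i)}\eta(i)$, where $U(i)=I-q(i)(B'+o(1))$. In the new norm, $\|U(i)\|\le1-cq(i)$ for large $i$. Since $B'\Sigma+\Sigma B'^T=S$, the covariance $\Sigma(i)$ of $\hat y(i)$ satisfies
\[
\Sigma(i+1)-\Sigma=U(i)(\Sigma(i)-\Sigma)U(i)^T+o(q(i)).
\]
Hence $\Sigma(i)\to\Sigma$, and $\E\hat y(i)\to0$. The coefficient of $\eta(j)$ in $\hat y(i)$ is $O(\sqrt{q(j)}e^{-cs(i,j+1)})$. These coefficients tend to zero uniformly in $j$ and have a bounded sum of squares, so Lindeberg's theorem applies.
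\end{IEEEproof}

\begin{lemma}\label{lem:slln}
Let the $\eta(j)$ be i.i.d.\ with mean zero and $\E\|\eta(0)\|^p<\infty$, where $p\ge2$. Let the deterministic matrices $B(i,j)$, $j<i$, satisfy
\[
\|B(i,j)\|\le C_0(j+1)^{-1/p},\qquad\sum_{j<i}\|B(i,j)\|^2=O(i^{-\epsilon})
\]
for some $\epsilon>0$. Then $\sum_{j<i}B(i,j)\eta(j)\to0$ a.s.
\end{lemma}
\begin{IEEEproof}
We may assume that the $B(i,j)$ are row vectors. Fix $\delta>0$. Let $\eta'(j)=\eta(j)$ if $\|\eta(j)\|\le\delta(j+1)^{1/p}$, and $\eta'(j)=0$ otherwise. Almost surely $\eta'(j)=\eta(j)$ for all large $j$, and $B(i,j)\to0$ for fixed $j$. So it suffices to treat $\eta'$. By Fubini's theorem,
\begin{equation}\label{means}
\sum_j(j+1)^{-1/p}\|\E\eta'(j)\|\le\E\Bigl[\|\eta(0)\|\sum_{j+1<(\|\eta(0)\|/\delta)^p}(j+1)^{-1/p}\Bigr]<\infty .
\end{equation}
Thus $\sum_jB(i,j)\E\eta'(j)\to0$ by dominated convergence. The centered terms $B(i,j)(\eta'(j)-\E\eta'(j))$ are bounded by $h=2C_0\delta$ and have total variance $V=O(i^{-\epsilon})$. Bennett's inequality~\cite{Bennett} bounds the probability that their sum exceeds $x$ in modulus by $2(eV/(hx))^{x/h}$. For $x=2h/\epsilon$ this is $O(i^{-2})$. By the Borel--Cantelli lemma, the upper limit of the modulus is a.s.\ at most $4C_0\delta/\epsilon$. Now let $\delta\to0$.
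\end{IEEEproof}

\begin{proposition}\label{prop:cent}
Let (A.1) and (A.2) hold.
\begin{itemize}
\item[(1)] Under (A.4), $v(i)^{-1/2}(u(i)-\ts)\Rightarrow\cN(0,S_c)$, with convergence of second moments. Here $S_c$ is the matrix $\Sigma$ of Lemma~\ref{lem:clt} for $B=A$ and $S=\Cov(N^{-1}\sum_nK_n\zeta_n(0))$.
\item[(2)] The Fisher design satisfies (A.4), with $S_c=J^{-1}$. For $i\ge1$ we have $v(i)=1/\Gamma(i)$, and $u(i)$ is the best linear unbiased estimator:
\begin{equation}\label{blue}
u(i)-\ts=\Gamma(i)^{-1}\sum_{j<i}\gamma(j)^{-1}J^{-1}H^TS_\zeta^{-1}\zeta(j).
\end{equation}
\item[(3)] If the noise is Gaussian and $\Gamma(i)$ is bounded, no estimator is consistent for all $\ts$.
\end{itemize}
\end{proposition}
\begin{IEEEproof}
Part (1) is Lemma~\ref{lem:clt}. In (2), $A=I$ and $1-\alpha(i)=\Gamma(i)/\Gamma(i+1)$. This gives $\alpha(i)\to0$, $\sum\alpha(i)=\infty$, $\kappa=1$ and, by induction, \eqref{blue}. In (3), the Kullback--Leibler divergence between the laws of the data under $\theta$ and $\theta'$ is $\frac12\Gamma(i)(\theta-\theta')^TJ(\theta-\theta')$. It stays bounded, so no sequence of tests separates them.
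\end{IEEEproof}

\section{Main Results}\label{sec:main}
\begin{theorem}\label{thm:eff}
Let (A.1)--(A.4) hold.
\begin{itemize}
\item[(1)] If the network is fast mixing, then
\begin{equation}\label{equiv}
\E\|x_n(i)-u(i)\|^2=o(v(i))\qquad\text{for all }n,
\end{equation}
and $v(i)^{-1/2}(x_n(i)-\ts)\Rightarrow\cN(0,S_c)$. This limit law persists if $K_n$ in \eqref{alg} is replaced by a function $K_n(i)$ of $\{W(j),\zeta(j)\}_{j<i}$ with $K_n(i)\to K_n$ a.s.
\item[(2)] Conversely, if every $K_n\ne0$, then \eqref{equiv} implies that the network is fast mixing.
\item[(3)] Consider the Fisher design, and suppose that every $K_n\neq0$. Then
\begin{equation}\label{eff}
\sqrt{\Gamma(i)}\,(x_n(i)-\ts)\Rightarrow\cN(0,J^{-1})\qquad\text{for all $n$ and $\ts$}
\end{equation}
if and only if the network is fast mixing.
\end{itemize}
\end{theorem}
We call \eqref{eff} \emph{efficiency}. For Gaussian noise it is the Cram\'er--Rao bound. The condition $K_n\ne0$ says that every sensor contributes data. By Proposition~\ref{prop:cent}(3), the requirement $\Gamma(i)\to\infty$ of the Fisher design cannot be relaxed. It includes the case $\gamma(i)=\sqrt{i+1}$, which lies outside the consistency range of~\cite{KM}. The efficiency theorem of that paper assumes $\gamma\equiv1$.

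\begin{corollary}\label{cor:gossip}
Let (A.1), (A.2) and (A.4) hold.
\begin{itemize}
\item[(1)] Under (A.5), the network is fast mixing if and only if
\begin{equation}\label{window}
\sum_{j\in\cI_\delta(i)}\beta(j)\to\infty\qquad\text{for every }\delta>0 .
\end{equation}
For power law weights, this means $\tau_2<\tau_1$.
\item[(2)] Let (A.5) hold and $\alpha(i)=a/(i+1)$. For nonincreasing $\beta$, \eqref{window} means $i\beta(i)\to\infty$. If $\beta(i)=b\in(0,1/N)$ at times $i_1<i_2<\cdots$ and $\beta(i)=0$ otherwise, it means $i_{m+1}/i_m\to1$.
\item[(3)] Condition \eqref{window} also implies fast mixing for i.i.d.\ \emph{directed} Laplacians, provided $\beta(i)\to0$, $\one^T\oL=0$, and the graph of $\oL$ is strongly connected.
\item[(4)] Let $\alpha(i)=a/(i+1)$ and $\beta(i)=b(i+1)^{-\tau_2}$ with $0<\tau_2<1$. The limit law in Theorem~\ref{thm:eff}(1) still holds if the $L(i)$ in (A.5) are only stationary and ergodic.
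\end{itemize}
\end{corollary}
Take $\gamma\equiv1$. By part (2), for any $g(i)\to\infty$ there is an efficient schedule with $O(g(i)\log i)$ rounds up to time $i$. It is enough to place a slowly growing number of equally spaced rounds in each dyadic interval. No schedule with $O(\log i)$ rounds is efficient.

This threshold is not special to $\GLU$. Let the noise be Gaussian, and let $J_n\preceq J$ be the Fisher information of $z_n(0)$. Under any protocol that communicates only at the times $i_m$, the data that can influence sensor $n$ just before time $i_{m+1}$ carry information at most $(i_m+1)J+(i_{m+1}-i_m-1)J_n$. If $J_n\ne J$, the Cram\'er--Rao inequality shows that an unbiased estimator at this sensor can have covariance $(1+o(1))J^{-1}/i$ only if $i_{m+1}/i_m\to1$.

The next result measures the gap $d(i)=x(i)-\one\otimes u(i)$.
\begin{theorem}\label{thm:rate}
Let (A.1), (A.2), (A.5) and (A.6) hold, with $\tau_2<\tau_1\le1$.
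\begin{itemize}
\item[(1)] Let $\tau_0\ge0$ and $r=\tau_1-\gamma_0-\tau_0$. If $\tau_1=1$, assume $a\lambda_*>\tau_0$. If $r>\tau_2/2$ and $\E\|\xi\|^{1/r}<\infty$, then
\begin{equation}\label{asrate}
(i+1)^{\tau_0}d(i)\to0\quad\text{a.s.}
\end{equation}
Conversely, \eqref{asrate} implies $r>\tau_2/2$ and $\E\|Q\xi\|^{1/r}<\infty$.
\item[(2)] Let $\tau_2>0$ and $\rho=\tau_1-\gamma_0-\tau_2/2$. If $\tau_1=1$, assume $a\lambda_*>\rho$. Then
\[
(i+1)^{\rho}d(i)\Rightarrow\cN\Bigl(0,\frac{a^2}{b}\Sigma_\perp\Bigr),\qquad\Sigma_\perp=\int_0^\infty e^{-s\oL}Q\Cov(\xi)Qe^{-s\oL}\,ds\ne0 .
\]
\end{itemize}
\end{theorem}
The two moment conditions in (1) are equivalent if the sensor noises are independent. They are also equivalent if the row spaces of the $H_n$ intersect only in $0$, since $Q$ is then injective on the range of $\cK$. In either case, (1) is an exact characterization. The condition on $a$ in (1) is the one used in~\cite{KM}.

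Part (2) shows where the topology, absent from $S_c$, first enters. For example, if the blocks of $\xi$ are uncorrelated and each has mean square norm $\sigma^2$, then $\tr\Sigma_\perp=\frac{\sigma^2}2\sum_{n\ge2}\lambda_n(\oL)^{-1}$.

In the last result, \emph{strongly consistent} means that $x_n(i)\to\ts$ a.s.\ for all $n$, whatever the time and the state at which \eqref{alg} is started.
\begin{theorem}\label{thm:cons}
Let (A.2), (A.5) and (A.6) hold, and let the $\zeta(i)$ be i.i.d.\ and integrable with mean zero. Then $\GLU$ is strongly consistent if
\begin{equation}\label{region}
2\gamma_0<\tau_1\le1,\qquad\tau_2\le1,\qquad\E\|\xi\|^{1/(\tau_1-\gamma_0)}<\infty .
\end{equation}
These conditions are also necessary, provided some $H_n$ has a nonzero kernel and $\sum_nH_n^T\zeta_n(0)$ is not a.s.\ zero.
\end{theorem}
For comparison, \cite{KM} assumes $p>2$ moments and $\tau_1>\gamma_0+\max(1/2,\tau_2+1/p)$. When $\tau_1=1$ and $\gamma_0=0$, we need only a finite mean. The sufficiency proof also works for $N=1$. Hence the bound $\tau_1>\gamma_0+1/2$, stated in~\cite{KM} to be necessary for centralized estimators under Gaussian noise, can be relaxed to $\tau_1>2\gamma_0$.

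\section{$\GLU$: Convergence properties}\label{sec:conv}
Let $e(i)=x(i)-\one\otimes\ts$, $e_c(i)=\one\otimes(u(i)-\ts)$ and $F(i)=W(i)-\alpha(i)\cA$. Then $d=e-e_c$, and
\begin{equation}\label{err}
e(i+1)=F(i)e(i)+\alpha(i)\gamma(i)\xi(i),\qquad e_c(i+1)=(I-\alpha(i)P\cA)e_c(i)+\alpha(i)\gamma(i)P\xi(i).
\end{equation}
Note that $P\cA P=P\otimes A$. Define
\[
\Phi(i,j)=F(i-1)\cdots F(j),\qquad\Phi_c(i,j)=P\otimes\prod_{k=j}^{i-1}(I-\alpha(k)A),\qquad\Delta=\Phi-\Phi_c .
\]
With $d_0(i)=\Phi(i,0)e(0)-\Phi_c(i,0)e_c(0)$, we have
\begin{equation}\label{gap}
d(i)=d_0(i)+\sum_{j<i}\alpha(j)\gamma(j)\Delta(i,j+1)\xi(j).
\end{equation}
Variation of constants gives
\begin{equation}\label{voc}
\Phi(i,j)=\Psi(i,j)-\sum_{k=j}^{i-1}\alpha(k)\Psi(i,k+1)\cA\Phi(k,j).
\end{equation}
The same identity holds with $\Phi_c$ and $P$ in place of $\Phi$ and $\Psi$. Subtracting the two yields our basic identity:
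\begin{equation}\label{key}
\Delta(i,j)+\sum_{k=j}^{i-1}\alpha(k)P\cA\Delta(k,j)=D(i,j)-\sum_{k=j}^{i-1}\alpha(k)D(i,k+1)\cA\Phi(k,j).
\end{equation}
Under (A.3) the products $\Psi(i,j)$ are uniformly bounded. By \eqref{voc} and Gronwall's inequality, there are deterministic constants $C_T$ such that
\begin{equation}\label{sure}
\|\Phi(i,j)\|+\|\Delta(i,j)\|\le C_T\qquad\text{whenever }t(i,j)\le T .
\end{equation}

We first solve \eqref{key} for $\Delta$ forwards in time, and then for $D$ backwards in time.
\begin{lemma}\label{lem:equiv}
Let (A.3) and (A.4) hold.
\begin{itemize}
\item[(1)] If the network is fast mixing, then $\delta_T(i):=\sum_{j\in\cI_T(i)}\alpha(j)\E\|\Delta(i,j+1)\|\to0$ for every $T>0$.
\item[(2)] If every $K_n\ne0$ and $\delta'(i):=\sum_{j\in\cI_1(i)}\alpha(j)\E\|\Delta(i,j+1)\cK\|\to0$, then the network is fast mixing.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
(1) Let $\mu_T(i)$ be the sum in \eqref{mix}, taken over $\cI_T(i)$. Put $i'=\min\cI_T(i)$, which tends to infinity with $i$. For $j\le k\le i$ we have $D(i,j)=\Psi(i,k)D(k,j)$, and so $\|D(i,j)\|\le C\|D(k,j)\|$. For large $i$, the window $\cI_T(i)$ is covered by at most $2T+1$ windows $\cI_1(k)$ with $i'\le k\le i$. Hence $\mu_T(i)\to0$.

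For $i'\le m\le i$ let $g(m)=\sum_{j=i'}^{m-1}\alpha(j)\E\|\Delta(m,j+1)\|$. Take expected norms in \eqref{key} at $(m,j+1)$, multiply by $\alpha(j)$ and sum over $j$. Using \eqref{sure} and exchanging the order of summation, we get
\[
g(m)\le C_T\,\mu_T(m)+\|\cA\|\sum_{k=i'}^{m-1}\alpha(k)g(k).
\]
By Gronwall's inequality, $\delta_T(i)=g(i)\le C_T\sup_{m\ge i'}\mu_T(m)\to0$.

(2) Every $N\times N$ matrix $B$ satisfies $\|B\cK\|_F^2=\sum_{n,l}B_{nl}^2\|K_l\|_F^2\ge c\|B\|^2$. Let $i'=\min\cI_1(i)$ and $f(j)=\E\|D(i,j+1)\|$. Multiply \eqref{key} at $(i,j+1)$ by $\cK$ on the right. For $i'\le j<i$ this gives
\[
f(j)\le C\epsilon(j)+C\sum_{k=j+1}^{i-1}\alpha(k)f(k),
\]
where
\[
\epsilon(j)=\E\|\Delta(i,j+1)\cK\|+\sum_{k=j+1}^{i-1}\alpha(k)\E\|\Delta(k,j+1)\cK\| .
\]
Thus $S(j)=\sum_{k=j}^{i-1}\alpha(k)f(k)$ satisfies $S(i)=0$ and $S(j)\le(1+C\alpha(j))S(j+1)+C\alpha(j)\epsilon(j)$. Since $t(i,i')\le1$,
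\[
\mu_1(i)=S(i')\le C\sum_{j=i'}^{i-1}\alpha(j)\epsilon(j)\le2C\sup_{k\ge i'}\delta'(k)\to0 .
\]
\end{IEEEproof}

\begin{lemma}\label{lem:stab}
Let (A.3) and (A.4) hold, and let the network be fast mixing. For $0<\lambda<\lambda_*$ we have $|\Phi(i,j)|_2\le Ce^{-\lambda t(i,j)}$ for all $j\le i$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:clt}, applied with an exponent in $(\lambda,\lambda_*)$, there is $T>0$ such that $\|\Phi_c(i,j)\|\le\frac12e^{-\lambda(T+2)}$ whenever $t(i,j)\ge T$. For large $i$, the indices $j\in\cI_{T+2}(i)$ with $t(i,j+1)\ge T$ have total weight $\sum\alpha(j)\ge1$. So there is a deterministic index $h(i)$ with
\[
T\le t(i,h(i))\le T+2,\qquad\E\|\Delta(i,h(i))\|\le\delta_{T+2}(i).
\]
By Lemma~\ref{lem:equiv} and \eqref{sure}, $|\Delta(i,h(i))|_2\to0$. Hence there is $i_0$ such that $|\Phi(i,h(i))|_2\le e^{-\lambda t(i,h(i))}$ for $i\ge i_0$.

Given $j\le i$, cut the product $\Phi(i,j)$ at $i,h(i),h(h(i)),\dots$. Stop at the first of these indices $m$ with $m<i_0$ or $h(m)<j$. Then $t(m,j)$ is bounded, so \eqref{sure} bounds the remaining factor $\Phi(m,j)$. The factors are independent, and multiplying their bounds proves the lemma.
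\end{IEEEproof}

The next two lemmas make these estimates quantitative for gossip.
\begin{lemma}\label{lem:gossip}
Let (A.5) hold, and put $\sigma(i,j)=\sum_{k=j}^{i-1}\beta(k)$.
\begin{itemize}
\item[(1)] $|D(i,j)|_2\le Ce^{-c\sigma(i,j)}$ for all $j\le i$. For large $j$, also $\E\|D(i,j)\|\ge e^{-C\sigma(i,j)}$.
\item[(2)] Let $\beta(i)=b(i+1)^{-\tau_2}$, $\tau_2<\tau<1$ and $s(i,j)=\sum_{k=j}^{i-1}(k+1)^{-\tau}$. Almost surely there is $C$ with $\|D(i,j)\|\le Ce^{-s(i,j)}$ for all $j\le i$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
(1) For large $k$ we have $cI\preceq W(k)\preceq I$, so $W(k)^2\preceq W(k)$. Hence $\E\|W(k)y\|^2\le(1-\beta(k)\lambda_2(\oL))\|y\|^2$ for $y\perp\one$. The subspace $\one^\perp$ is invariant and $D(i,j)=\Psi(i,j)Q$, which gives the upper bound. The lower bound follows from
\[
\E\|D(i,j)\|\ge\|\E D(i,j)\|\ge\prod_{k=j}^{i-1}\bigl(1-\beta(k)\lambda_2(\oL)\bigr).
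\]
(2) Cut time into consecutive blocks $[k,k')$ with $1\le s(k',k)\le2$. Each has $\sigma(k',k)\ge b(k+1)^{\tau-\tau_2}$. By (1), Markov's inequality and the Borel--Cantelli lemma, a.s.\ all but finitely many blocks satisfy $\|D(k',k)\|\le e^{-2}$. Now use $D(i,j)=D(i,k)D(k,j)$ and the boundedness of $D$ on the two incomplete blocks.
\end{IEEEproof}

\begin{lemma}\label{lem:kernel}
Let (A.3) hold with $\one^TW(i)=\one^T$. Let $\alpha(i)=a(i+1)^{-\tau_1}$ and $q(i)=c(i+1)^{-\tau}$ with $0<\tau<\tau_1\le1$, and put $s(i,j)=\sum_{k=j}^{i-1}q(k)$. Suppose $|D(i,j)|_2\le Ce^{-s(i,j)}$ for all $j\le i$. Put $R=\Delta-D$. Then, for $0<\lambda<\lambda_*$ and all $j\le i$,
\[
|\Phi(i,j)|_2\le Ce^{-\lambda t(i,j)},\qquad|R(i,j)|_2\le C(j+1)^{\tau-\tau_1}e^{-\lambda t(i,j)} .
\]
\end{lemma}
\begin{IEEEproof}
Write $R=R_1+R_2$, where $R_1=Q\Phi-D$ and $R_2=P\Phi-\Phi_c$. Multiplying \eqref{voc} by $Q$, and solving the recursion for $P\Phi$, we find
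\[
R_1(i,j)=-\sum_{k=j}^{i-1}\alpha(k)D(i,k+1)\cA\Phi(k,j),\qquad R_2(i,j)=-\sum_{k=j}^{i-1}\alpha(k)\Phi_c(i,k+1)\cA Q\Phi(k,j).
\]
Put $\epsilon_j=(j+1)^{\tau-\tau_1}$, so that $\alpha(k)\le C\epsilon_jq(k)$ for $k\ge j$. Take $j$ so large that $\lambda\alpha(k)\le q(k)/2$ for $k\ge j$. Fix $m\ge j$ and let $\phi=\max_{j\le k\le m}e^{\lambda t(k,j)}|\Phi(k,j)|_2$. For $j\le i\le m$, independence gives
\[
e^{\lambda t(i,j)}|R_1(i,j)|_2\le C\phi\sum_{k=j}^{i-1}\alpha(k)e^{-s(i,k+1)/2}\le C\epsilon_j\phi .
\]
Next use $Q\Phi=D+R_1$ and $\|\Phi_c(i,k)\|\le Ce^{-\lambda't(i,k)}$ with $\lambda<\lambda'<\lambda_*$:
\[
e^{\lambda t(i,j)}|R_2(i,j)|_2\le C\sum_{k=j}^{i-1}\alpha(k)e^{-(\lambda'-\lambda)t(i,k+1)}\bigl(e^{-s(k,j)/2}+\epsilon_j\phi\bigr)\le C\epsilon_j(1+\phi).
\]
Since $\Phi=\Phi_c+D+R$, it follows that $\phi\le C+C\epsilon_j(1+\phi)$. Hence $\phi$ is bounded uniformly in $m$ and in $j\ge j_0$, for some $j_0$. This proves both claims for $j\ge j_0$. The finitely many remaining $j$ are covered by $\Phi(i,j)=\Phi(i,j_0)\Phi(j_0,j)$ and $R=\Phi-\Phi_c-D$.
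\end{IEEEproof}

The last lemma needs no separation of time scales. Under (A.6), the substitution $x_n\mapsto K^{-1/2}x_n$, $\ts\mapsto K^{-1/2}\ts$, $H_n\mapsto H_nK^{1/2}$ reduces \eqref{alg} to the case $K=I$. In that case $\cA\succeq0$, and $\xi$ lies in the range of $\cA$. Under (A.5) there is then a deterministic $i_0$ such that
\begin{equation}\label{psd}
0\preceq F(i)^2\preceq F(i)=I-\beta(i)L(i)-\alpha(i)\cA\preceq I\qquad(i\ge i_0).
\end{equation}
\begin{lemma}\label{lem:poly}
Let (A.2), (A.5) and (A.6) hold with $K=I$ and $\tau_1,\tau_2\le1$. There is $c>0$ such that a.s.
\[
\|\Phi(i,j)\|\le C\Bigl(\frac{j+1}{i+1}\Bigr)^{c}\qquad(i_0\le j\le i).
\]
\end{lemma}
\begin{IEEEproof}
A vector killed by both $\oL$ and $\cA$ has the form $\one\otimes\theta$ with $G\theta=0$. Hence $\oL+\cA\succeq c_1I$ for some $c_1>0$. For $i_0\le m\le k<2m$ we have $\min(\alpha(k),\beta(k))\ge c_2/m$.

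Fix a unit vector $y$. Let $y(k)$ be the unit vector along $\Phi(k,m)y$, or $y$ itself if that vector vanishes. The variables $X(k)=y(k)^T(L(k)+\cA)y(k)$ are bounded, and their conditional means given the past are at least $c_1$. Chebyshev's inequality for martingales shows that $\sum_{k=m}^{2m-1}X(k)\ge c_1m/2$ with probability $1-O(1/m)$. On this event \eqref{psd} gives
\[
\|\Phi(2m,m)y\|\le\vartheta:=e^{-c_1c_2/4}<1 .
\]
Apply this to a finite $(1-\vartheta)/2$-net of the unit sphere. As $\|\Phi(2m,m)\|\le1$, we obtain $\|\Phi(2m,m)\|\le(1+\vartheta)/2$ with probability $1-O(1/m)$. By the Borel--Cantelli lemma, this holds a.s.\ for all large powers $m$ of two. Since $\|F(k)\|\le1$ for all $k\ge i_0$, the claim follows.
\end{IEEEproof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:eff}}
Since the network is independent of the noise, \eqref{gap} gives
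\begin{equation}\label{condvar}
\E\bigl[\|d(i)\|^2\mid\cW\bigr]=\|d_0(i)\|^2+\sum_{j<i}\alpha(j)v(j+1)\bigl\|\Delta(i,j+1)\cK S_\zeta^{1/2}\bigr\|_F^2 .
\end{equation}
By (A.4), for $j\in\cI_T(i)$ the ratio $v(j+1)/v(i)$ lies between two positive constants depending on $T$.

\emph{Part (1), fixed gains.} Choose $\lambda<\lambda_*$ and $\epsilon>0$ with $2\lambda-\epsilon>\kappa$. Lemmas~\ref{lem:clt} and~\ref{lem:stab} bound $\Phi$, $\Phi_c$ and $\Delta$ in $|\cdot|_2$ by $Ce^{-\lambda t(i,j)}$. Take expectations in \eqref{condvar}. The first term is $o(v(i))$ by Lemma~\ref{lem:sum}. By the same lemma, the terms with $j\notin\cI_T(i)$ total at most $Ce^{-\epsilon T}v(i)$, with $C$ independent of $T$. By \eqref{sure}, the other terms total at most $C_Tv(i)\delta_T(i)$, which is $o(v(i))$ by Lemma~\ref{lem:equiv}. Letting $T\to\infty$ proves \eqref{equiv}. Proposition~\ref{prop:cent} then gives the limit law, and also $|e(i)|_2=O(\sqrt{v(i)})$.

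\emph{Part (1), varying gains.} Let $e'(i)$ be the error under the gains $\cK(i)=\diag(K_n(i))$. There is a deterministic sequence $\epsilon(i)\to0$ such that a.s.\ $\|\cK(i)-\cK\|\le\epsilon(i)$ for all large $i$. Indeed, choose increasing times $k_m$ with $\PP(\sup_{i\ge k_m}\|\cK(i)-\cK\|>1/m)\le2^{-m}$, and put $\epsilon(i)=1/m$ on $[k_m,k_{m+1})$. Let $E(i)=\cK(i)-\cK$ if this matrix has norm at most $\epsilon(i)$, and $E(i)=0$ otherwise.

Fix $k$ and $\ell$. Run the algorithm from time $k$ with gains $\cK+E(i)$. Take its initial error to be $e'(k)$ if $\|e'(k)\|\le\ell$, and $0$ otherwise. Its error $e''(i)$ equals $e'(i)$ for all $i\ge k$, with probability arbitrarily close to one if $k$ and then $\ell$ are large. The difference $y=e''-e$ satisfies
\[
y(i)=\Phi(i,k)y(k)+\sum_{j=k}^{i-1}\alpha(j)\Phi(i,j+1)E(j)\bigl(\gamma(j)\zeta(j)-\cH(e(j)+y(j))\bigr).
\]
The first term is $o(\sqrt{v(i)})$ in $|\cdot|_2$. Given $\cW$, the terms containing $\zeta(j)$ are martingale differences. Their sum therefore has second moment at most $C\sum_j\alpha(j)v(j+1)\epsilon(j)^2e^{-2\lambda t(i,j+1)}=o(v(i))$. In the remaining terms, $\Phi(i,j+1)$ is independent of the vector it multiplies. Put $f(i)=|y(i)|_2/\sqrt{v(i)}$. Lemma~\ref{lem:sum} with $w=\sqrt v$ now gives
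\[
f(i)\le o(1)\Bigl(1+\max_{k\le j<i}f(j)\Bigr).
\]
So $f$ is bounded, and then $f(i)\to0$. Hence $(e'(i)-e(i))/\sqrt{v(i)}\to0$ in probability.

\emph{Part (2).} We use only the weaker hypothesis
\begin{equation}\label{weak}
\E\bigl[\|d(i)\|^2\mid\cW\bigr]/v(i)\to0\quad\text{in probability}.
\end{equation}
By \eqref{condvar} and $S_\zeta\succ0$, the sum $\sum_{j\in\cI_1(i)}\alpha(j)\|\Delta(i,j+1)\cK\|^2$ tends to zero in probability. It is bounded by \eqref{sure}, so its mean tends to zero. The Cauchy--Schwarz inequality gives $\delta'(i)\to0$, and Lemma~\ref{lem:equiv}(2) applies.

\emph{Part (3).} Sufficiency follows from (1) and Proposition~\ref{prop:cent}(2). For necessity we derive \eqref{weak} from \eqref{eff}, using the orthogonality behind the Gauss--Markov theorem. Fix $n$. We can write $x_n(i)=y_i+\sum_{j<i}C_{ij}z(j)$, with $\cW$-measurable coefficients that do not depend on $\ts$. Put $B_i=I-\sum_jC_{ij}H$. Then
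\[
x_n(i)-\ts=y_i-B_i\ts+\sum_{j<i}\gamma(j)C_{ij}\zeta(j).
\]
This tends to zero in probability for every $\ts$, so $B_i\to0$ in probability. Fix $\ts$, and let
\[
X_i=\sqrt{\Gamma(i)}(x_n(i)-\ts),\qquad U_i=\sqrt{\Gamma(i)}(u(i)-\ts),\qquad m_i=\E[\|X_i\|^2\mid\cW].
\]
By \eqref{blue}, $\E[U_iU_i^T\mid\cW]=J^{-1}$ and $\E[X_iU_i^T\mid\cW]=(I-B_i)J^{-1}$. Therefore
\begin{equation}\label{GM}
0\le\E[\|X_i-U_i\|^2\mid\cW]=m_i-\tr J^{-1}+2\tr(B_iJ^{-1}).
\end{equation}
It remains to show that $m_i\to\tr J^{-1}$ in probability.

Let $\bar m=\tr J^{-1}+1$. Consider all finite sums $Y=y+\sum_jC_j\zeta(j)$ with deterministic coefficients and $\E\|Y\|^2\le\bar m$. They satisfy $\|y\|^2+\sum_j\|C_j\|^2\le C$. Split $\zeta(j)$ into a bounded centered part and a remainder of small variance. This splits $Y$, uniformly over the family, into a vector with bounded fourth moment and a vector with small second moment. So the variables $\|Y\|^2$ are uniformly integrable.

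Apply this, conditionally on $\cW$, to $Y=X_i\min(1,\sqrt{\bar m/m_i})$. For each $\epsilon>0$ we obtain a constant $\ell$ such that
\[
\min(m_i,\bar m)\le\epsilon+\E[\min(\|X_i\|^2,\ell)\mid\cW].
\]
Taking expectations and using \eqref{eff}, we get $\limsup_i\E\min(m_i,\bar m)\le\tr J^{-1}$. On the other hand, \eqref{GM} and bounded convergence give $\E(\tr J^{-1}-m_i)^+\to0$. Together these imply $m_i\to\tr J^{-1}$ in probability. Summing \eqref{GM} over $n$ proves \eqref{weak}.\hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor:gossip}}
(1) The window $\cI_\delta(i)$ has weight $\sum\alpha(j)\le\delta$, and this weight tends to $\delta$. If \eqref{window} holds, Lemma~\ref{lem:gossip}(1) gives $\E\|D(i,j+1)\|\to0$ uniformly over $j\in\cI_1(i)\setminus\cI_\delta(i)$. The upper limit of the sum in \eqref{mix} is then at most $C\delta$, for every $\delta$. If \eqref{window} fails, the sum there is bounded along a subsequence for some $\delta\le1$. Along it, the lower bound of the lemma keeps the sum in \eqref{mix} away from zero. For power laws, write $\beta=(\beta/\alpha)\alpha$.

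(2) Here $\cI_\delta(i)=[i',i)$ with $i'/i\to e^{-\delta/a}$. So \eqref{window} says that $\sum_{\vartheta i\le j<i}\beta(j)\to\infty$ for every $\vartheta\in(0,1)$. For nonincreasing $\beta$ this sum lies between $ci\beta(i)$ and $i\beta(\lceil\vartheta i\rceil)$. For a schedule it is $b$ times the number of rounds in $[\vartheta i,i)$. Both claims follow.

(3) The symmetric part of $\oL$ is the Laplacian of a connected weighted graph. Let $\|y\|=1$, let $j$ be large, and put $y(k)=\Psi(k,j)y$. Since $L(k)P=0$ and $\beta(k)\to0$, we have $\E\|Qy(k+1)\|^2\le(1-c\beta(k))\E\|Qy(k)\|^2$. The increments of $Py(k)$ are $-\beta(k)PL(k)Qy(k)$. They are martingale differences because $P\oL=0$. Hence
\[
\E\|D(i,j)y\|^2\le e^{-c\sigma(i,j)}+C\sum_{k\ge j}\beta(k)^2e^{-c\sigma(k,j)}\le e^{-c\sigma(i,j)}+C\sup_{k\ge j}\beta(k).
\]
We conclude as in (1).

(4) Choose $\ell$ such that the union of $\ell$ consecutive graphs is connected with positive probability. On such a block, $\Psi(k+\ell,k)=I-\beta(k)\sum_{j=k}^{k+\ell-1}L(j)+o(\beta(k))$. So $\|D(k+\ell,k)\|\le1-c\beta(k)$ for large $k$. By the ergodic theorem, a.s.\ for every $\delta>0$ and all large $i$, the window $\cI_\delta(i)$ contains at least $c_\delta i$ disjoint blocks of this kind. The other factors have norm at most one, and $i\beta(i)\to\infty$. As in (1), almost every realization of the network is thus a fast mixing deterministic sequence. Apply Theorem~\ref{thm:eff}(1) conditionally on $\cW$ and integrate.\hfill$\blacksquare$

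\subsection{Proof of Theorem~\ref{thm:rate}}
Since $\cK\ne0$ and $N\ge2$, we have $Q\cK\ne0$. So $Q\xi$ has nonzero covariance, and $\Sigma_\perp\ne0$.

\emph{Part (2).} By Lemma~\ref{lem:gossip}(1), Lemma~\ref{lem:kernel} applies with $\tau=\tau_2$. Take $\lambda\in(0,\lambda_*)$, with $a\lambda>\rho$ if $\tau_1=1$. Then $|d_0(i)|_2=o(i^{-\rho})$. Insert $\Delta=D+R$ in \eqref{gap}. By Lemma~\ref{lem:sum}, the part containing $R$ has second moment at most
\[
C\sum_{j<i}\alpha(j)e^{-2\lambda t(i,j+1)}(j+1)^{-2\rho-(\tau_1-\tau_2)}=o(i^{-2\rho}).
\]
The part containing $D$ is the solution of $y(i+1)=W(i)y(i)+\alpha(i)\gamma(i)Q\xi(i)$ with $y(0)=0$. Put
\[
w(i+1)=\frac{\alpha(i)^2\gamma(i)^2}{\beta(i)}=\frac{a^2}b(i+1)^{-2\rho}.
\]
Lemmas~\ref{lem:gossip}(1) and~\ref{lem:sum} give $\E\|y(i)\|^2=O(w(i))$. Let $\bar y$ solve the same recursion with $\oL$ in place of $L(i)$. The difference $\tilde y=y-\bar y$ lies in the range of $Q$ and satisfies
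\[
\tilde y(i+1)=(I-\beta(i)\oL)\tilde y(i)-\beta(i)(L(i)-\oL)y(i).
\]
The last term has conditional mean zero. Hence, for large $i$,
\[
\E\|\tilde y(i+1)\|^2\le(1-c\beta(i))\E\|\tilde y(i)\|^2+C\beta(i)^2w(i+1),
\]
and $\E\|\tilde y(i)\|^2=o(w(i))$ by Lemma~\ref{lem:sum}. It remains to apply Lemma~\ref{lem:clt} to $\bar y$ on the range of $Q$, with $q=\beta$, $B=\oL$ and $\kappa=0$.

\emph{Part (1), sufficiency.} Choose $\tau$ with $\tau_2<\tau<\min(\tau_1,2r)$. Choose $\lambda\in(0,\lambda_*)$, with $a\lambda>\tau_0$ if $\tau_1=1$. Then
\begin{equation}\label{shift}
(i+1)^{\tau_0}e^{-\lambda t(i,j+1)}\le C(j+1)^{\tau_0}\qquad(j<i),
\end{equation}
and the left side tends to zero for fixed $j$. Fix a realization of the network for which Lemma~\ref{lem:gossip}(2) holds. Lemma~\ref{lem:kernel} applies to this deterministic sequence. In particular, $(i+1)^{\tau_0}d_0(i)\to0$.

Put $B(i,j)=(i+1)^{\tau_0}\alpha(j)\gamma(j)\Delta(i,j+1)$. By \eqref{shift}, $\|B(i,j)\|\le C(j+1)^{-r}$. Choose $0<\epsilon<2r-\tau$, with $2\tau_0+\epsilon<2a\lambda$ if $\tau_1=1$. Splitting $\Delta=D+R$ and using Lemma~\ref{lem:sum}, we obtain
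\[
\sum_{j<i}\|B(i,j)\|^2\le Ci^{2\tau_0}\sum_{j<i}\Bigl((j+1)^{-\tau}e^{-2s(i,j+1)}+\alpha(j)e^{-2\lambda t(i,j+1)}\Bigr)(j+1)^{-2\tau_0-\epsilon}=O(i^{-\epsilon}).
\]
Lemma~\ref{lem:slln} with $p=\max(2,1/r)$ now gives \eqref{asrate}.

\emph{Part (1), necessity.} By \eqref{err},
\[
d(i+1)-F(i)d(i)=\alpha(i)\gamma(i)\bigl(Q\xi(i)-h(i)\bigr),\qquad h(i)=Q\cA e_c(i)/\gamma(i).
\]
So \eqref{asrate} implies $(i+1)^{-r}(Q\xi(i)-h(i))\to0$ a.s., and $h(i)$ depends only on the noise before time $i$. Let $\xi'$ be an independent copy of $\xi$. For every vector $h$ and every $x>0$,
\[
\PP(\|Q\xi-Q\xi'\|>2x)\le2\,\PP(\|Q\xi-h\|>x).
\]
L\'evy's conditional Borel--Cantelli lemma therefore gives $\sum_i\PP(\|Q\xi-Q\xi'\|>\delta(i+1)^r)<\infty$ for every $\delta>0$. As $Q\xi$ is not constant, this forces $r>0$ and $\E\|Q\xi\|^{1/r}<\infty$. If $0<r\le\tau_2/2$, then $\tau_0\ge\rho$, so part (2) applies and contradicts \eqref{asrate}.\hfill$\blacksquare$

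\begin{remark}
The adaptive estimator of~\cite{KMP}, with $\alpha(i)=1/(i+1)$, is efficient for all $0<\tau_2<1$ and finite noise variance. In its setting, $\gamma\equiv1$ and $S_\zeta=\diag(S_n)$. Its gains have the form $(G_n(i)+o(1))^{-1}H_n^T\hat S_n(i)^{-1}$, where the regularized sample covariances $\hat S_n(i)$ tend to $S_n$ a.s. The stacked matrices $G_n(i)$ obey
\[
\mathbf{G}(i+1)=(W(i)-\alpha(i)I)\mathbf{G}(i)+\alpha(i)Y(i),\qquad Y_n(i)\to H_n^TS_n^{-1}H_n\ \text{a.s.}
\]
Lemmas~\ref{lem:gossip}(2) and~\ref{lem:kernel}, applied with $\cA=I$, give $\sum_j\alpha(j)\|\Delta(i,j+1)\|\to0$ and $\Phi(i,0)\to0$ a.s. Hence $G_n(i)\to J/N$ a.s. The gains thus converge to those of the Fisher design, and Theorem~\ref{thm:eff}(1) applies.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:cons}}
We may take $K=I$, so that \eqref{psd} holds.

\emph{Sufficiency.} Put $p=1/(\tau_1-\gamma_0)\ge1$, so that $\alpha(j)\gamma(j)=a(j+1)^{-1/p}$. We may assume that $i_0$ exceeds the starting time. Fix a realization of the network for which Lemma~\ref{lem:poly} holds. Then $\Phi(i,i_0)e(i_0)\to0$. Let $\Pi$ be the orthogonal projection onto the range of $\cA$, and put $B(i,j)=\alpha(j)\gamma(j)\Phi(i,j+1)\Pi$ for $i_0\le j<i$. Then $\|B(i,j)\|\le a(j+1)^{-1/p}$, and we must show that $\sum_jB(i,j)\xi(j)\to0$ a.s.

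Suppose first that $p\ge2$. Fix $i$ and let $f(j)=\|\Phi(i,j)\|_F^2\le NM$. By \eqref{psd},
\[
f(j+1)-f(j)=\tr\bigl[\Phi(i,j+1)(I-F(j)^2)\Phi(i,j+1)^T\bigr]\ge c\,\alpha(j)\|\Phi(i,j+1)\Pi\|^2 .
\]
Splitting the sum at $m=\lceil\sqrt i\,\rceil$, we get
\[
\sum_j\|B(i,j)\|^2\le C\sum_j(j+1)^{2\gamma_0-\tau_1}\bigl(f(j+1)-f(j)\bigr)\le Cf(m)+Cm^{2\gamma_0-\tau_1}.
\]
By Lemma~\ref{lem:poly} and $\tau_1>2\gamma_0$, this is $O(i^{-\epsilon})$ for some $\epsilon>0$. So Lemma~\ref{lem:slln} applies.

Suppose now that $1\le p<2$. We use the truncation of Kolmogorov and Marcinkiewicz--Zygmund. Let $\xi'(j)=\xi(j)$ if $\|\xi(j)\|\le(j+1)^{1/p}$, and $\xi'(j)=0$ otherwise. Almost surely $\xi'(j)=\xi(j)$ for all large $j$. By Fubini's theorem, the vectors $\eta(j)=\alpha(j)\gamma(j)(\xi'(j)-\E\xi'(j))$ satisfy $\sum_j\E\|\eta(j)\|^2<\infty$.

For $k\ge i_0$ put $Z(i)=\sum_{j=k}^{i-1}\Phi(i,j+1)\eta(j)$. Since $\|F(i)\|\le1$, the process $\|Z(i)\|^2+\sum_{j\ge i}\E\|\eta(j)\|^2$ is a nonnegative supermartingale. Hence
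\[
\PP\Bigl(\sup_i\|Z(i)\|>\delta\Bigr)\le\delta^{-2}\sum_{j\ge k}\E\|\eta(j)\|^2,
\]
which is small for large $k$. The finitely many terms with $j<k$ vanish as $i\to\infty$. So the centered sum tends to zero a.s.

It remains to show that $\sum_jB(i,j)\E\xi'(j)\to0$. For $p>1$ this follows by dominated convergence from \eqref{means}, which holds for all $p>1$. For $p=1$, Lemma~\ref{lem:poly} gives $\sup_i\sum_j\|B(i,j)\|<\infty$. Since $\E\xi'(j)\to0$ and $B(i,j)\to0$ for fixed $j$, the claim follows.

\emph{Necessity.} Comparing different starting states shows that $\Phi(i,j)\to0$ a.s.\ for every $j$. Let $y$ be a unit vector in the kernel of $\cA$. Then
\[
P\Phi(i,j)=P-\sum_{k=j}^{i-1}\alpha(k)P\cA\Phi(k,j),\qquad y^T\Phi(i,j)=y^T-\sum_{k=j}^{i-1}\beta(k)y^TL(k)\Phi(k,j).
\]
As $\|\Phi(k,j)\|\le1$ for large $j$, both $\sum\alpha(k)$ and $\sum\beta(k)$ must diverge. Thus $\tau_1,\tau_2\le1$. Next, \eqref{err} gives $\alpha(i)\gamma(i)\xi(i)\to0$ a.s. By the second Borel--Cantelli lemma, $\tau_1>\gamma_0$ and $\E\|\xi\|^{1/(\tau_1-\gamma_0)}<\infty$.

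Finally, suppose $\tau_1\le2\gamma_0$. Then $\tau_1-\gamma_0\le1/2$, so $\xi$ has finite variance. Multiply the recursion for $e$ by $P$ and sum over $\cI_1(i)$. Since $e(i)\to0$ a.s., we obtain
\[
\sum_{j\in\cI_1(i)}\alpha(j)\gamma(j)P\xi(j)\to0\quad\text{a.s.}
\]
The weights in this sum tend to zero uniformly. Their squares sum to at least $a\sum_{j\in\cI_1(i)}\alpha(j)$, which tends to $a$. As $P\xi$ is not a.s.\ zero, this contradicts Lindeberg's central limit theorem.\hfill$\blacksquare$

\section{Conclusions}\label{sec:concl}
A linear consensus+innovations estimator matches its centralized counterpart exactly when the network is fast mixing on the innovation clock. For gossip, any divergence of $\beta(i)/\alpha(i)$ is enough, and the threshold for the number of communication rounds is logarithmic in time. The exponent $1/2$ in earlier sufficient conditions is therefore not a limit of the linear problem. Weaker consensus is paid for only at second order, through a gap of size $\alpha(i)\gamma(i)/\sqrt{\beta(i)}$ whose covariance depends on the mean Laplacian. Consistency needs no ordering of the two time scales.

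Our proofs use the linearity of the model, noiseless links, and the independence of the network from the observations. Nonlinear models, noisy links and communication triggered by the data are not covered.

\end{document}
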